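\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathsf H}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\ind}{\operatorname{ind}}

\title{Topologically Minimal Surfaces in a Tetrahedron: All Genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected surfaces in a tetrahedron are topologically minimal. With a few explicit exceptions, they are the unknotted surfaces with normal boundary whose genus is at least a certain quadratic expression in the boundary data. We compute the index in a range that includes all surfaces of index at most three, and bound it on both sides in general. This extends Bachman's classification of topologically minimal disks.
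\end{abstract}
\maketitle

\section{Introduction}

Colding and Minicozzi proved that an embedded minimal disk in a ball is modeled on a plane or on a helicoid \cite{CM}. Bachman found a counterpart of this for the {\it topologically minimal} surfaces that he introduced in \cite{Ba}. In \cite{BaI} he reduced the problem of putting such a surface into normal form to the study of surfaces that are topologically minimal in a single tetrahedron. (The definitions are recalled in Section \ref{s:complex}.) In \cite{BaII} he showed that a disk with this property is a triangle, a quadrilateral or a helicoid, and that the boundary of a helicoid of index $n$ has length $4(n+1)$.

For other surfaces, the best result we know of is \cite[Theorem 1.1]{BaIII}. According to it, the components of a topologically minimal surface are topologically minimal, and their indices add. Moreover, a connected surface $H$ of index $n$ is unknotted, has $1-\chi(H) \le n$, and has boundary of length at most $4(n+1)$. This leaves finitely many candidates for each $n$, but does not say which of them occur. Bachman conjectured there that one candidate, a 12-gon tubed to itself, does not have index 2. That surface is also absent from a list of index 2 pieces given by Johnson in a related setting \cite{Jo}.

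Here we decide exactly which connected surfaces are topologically minimal. A system of normal loops on a tetrahedron consists of some number $t$ of triangles, together with a family of parallel loops. This family meets each edge of the three opposite pairs in $a$, $b$ and $c=a+b$ points respectively, where $0 \le a \le b$. We have $a=0$ exactly when every loop has length 3 or 4. Put $g_0=0$ in that case, and otherwise put
\[g_0=\frac{(a-1)(b-1)+1-\gcd(a,b)}{2},\]
which is the genus of the $(a,b)$ torus link. A surface is {\it unknotted} if it is made from disks by adding tubes parallel to the edges and then trivial handles (Definition \ref{d:unknotted}). Such a surface is determined by its boundary and its genus.

\begin{thm}
\label{t:main}
Let $H$ be a connected surface of genus $g$ in a tetrahedron that meets the 1-skeleton. Then $H$ is topologically minimal if and only if $\bdy H$ is normal, $H$ is unknotted, and
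\begin{enumerate}
\item $g \ge g_0$, if some edge meets $H$ at least three times,
\item $g \le 1$, if $\bdy H$ is a single octagon,
\item $g=0$, in all other cases.
\end{enumerate}
\end{thm}

\begin{thm}
\label{t:index}
Let $H$ be a connected topologically minimal surface as above, with index $n$. If $a=0$ then $n=1-\chi(H)$. If $a \ge 1$ and $h=g-g_0$, then
\[\max\{1-\chi(H),\ ab+t+h\} \ \le\ n\ \le\ ab+t+\max\{0,\,2h-1\}.\]
The two bounds are equal when $h \le 1$, and also when $a=b=1$.
\end{thm}

A single loop with $a \ge 1$ has $g_0=0$ only if $a=1$. It then bounds a helicoid of index $b$ and boundary length $4(b+1)$, so the main theorem of \cite{BaII} is the case of disks. The 20-gon with $(a,b)=(2,3)$, which was ruled out there, bounds a topologically minimal punctured torus of index 6. A 12-gon tubed to itself has index 3, which proves Bachman's conjecture, while the other four index 2 candidates of \cite{BaIII} do have index 2.

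We do not obtain a formula for the index when both $c \ge 3$ and $h \ge 2$. In that range the two bounds differ by $\min\{h-1,c-2\}$ and the index is at least 4. In particular, the theorems give the exact list of connected surfaces of each index $n \le 3$.

Lemmas \ref{l:link} and \ref{l:cone}, and the first step of Lemma \ref{l:top}, adapt arguments of \cite{BaI} and \cite{BaIII}. The use of filling systems of arcs is modeled on Harer's work \cite{Ha}. To show that a disk complex is not contractible we express an Euler characteristic as a tetrahedral spin network. Jones--Wenzl projectors appear as Euler characteristics in the work of Cooper and Krushkal \cite{CK}. Frohman and Kania-Bartoszynska \cite{FK} related tetrahedral networks to normal surfaces, and the product $ab$ occurs in their estimates.

\section{The disk complex}
\label{s:complex}

Let $\Delta$ be a tetrahedron with 1-skeleton $\TT^1$. Let $H \subset \Delta$ be a compact, properly embedded surface transverse to $\TT^1$, each component of which meets $\TT^1$. We assume that $H$ is connected only where we say so. The next two definitions come from \cite{BaIII}, and agree with those of \cite{BaII} when $H$ is a disk.

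\begin{dfn}
A {\it compressing disk} meets $H$ exactly in its boundary, which is an essential loop of $H$. An {\it edge-compressing disk} is bounded by an arc in which it meets $H$ and a subarc of an edge in which it meets $\TT^1$. The vertices of the {\it disk complex} $K(H)$ are the disks of both kinds, up to isotopy through such disks. A set of vertices is a simplex if it has representatives that are disjoint outside a neighborhood of $\TT^1$.
\end{dfn}

\begin{dfn}
For a complex $K$, let $\ind K$ be $0$ if $K$ is empty, $\infty$ if $K$ is contractible, and otherwise the least $n$ for which $\pi_{n-1}(K)$ is non-trivial. The {\it index} of $H$ is $\ind K(H)$, and $H$ is {\it topologically minimal} if its index is finite.
\end{dfn}

We shave a thin neighborhood of $\TT^1$ off $\Delta$, so that each edge $e$ becomes a rectangle $R_e \subset \bdy\Delta$. The loops of $\bdy H$ cross $R_e$ in horizontal {\it strands}. The part of $R_e$ between two consecutive strands is a {\it gap}. An edge-compressing disk now meets $\bdy \Delta$ in a vertical arc spanning a gap, and the disks of a simplex are disjoint. The complementary regions of $H$ are irreducible, so an edge-compressing disk is determined by the isotopy class of its arc on $H$. The system of arcs of a simplex is unique up to isotopy.

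If $\sigma$ is a simplex of edge-compressing disks, $H/\sigma$ denotes the result of surgery along them. We say $\sigma$ {\it fills} if $H/\sigma$ is a union of disks. We write $|\sigma|$ for the number of vertices, and allow $\sigma$ to be empty.

\begin{lem}
\label{l:link}
Let $X$ be a set of vertices of a complex $K$. For each simplex $\sigma \subset X$, let $L_\sigma$ be the part of the link of $\sigma$ spanned by vertices outside $X$. Then $\ind K \ge \min_\sigma (|\sigma|+\ind L_\sigma)$.
\end{lem}

\begin{proof}
Suppose $|\sigma|+\ind L_\sigma \ge n$ for all $\sigma$. Build $K$ from $L_\emptyset$ by attaching the contractible complexes $\sigma * L_\sigma$ along $\bdy \sigma * L_\sigma$, in order of increasing $|\sigma|$. The index of a join is at least the sum of the indices, so $\bdy\sigma * L_\sigma$ has index at least $n-1$. Up to homotopy, we are therefore attaching cells of dimension at least $n-1$ to an $(n-2)$-connected complex.
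\end{proof}

\begin{lem}
\label{l:cone}
Let $\Omega \subset \bdy\Delta$ be a face, the union of the three faces at a vertex, or all of $\bdy \Delta$, including the rectangles of its interior edges. Let $X$ be the set of edge-compressing disks on these interior edges, and let $\sigma \subset X$ be a simplex with $L_\sigma$ not contractible. Then
\begin{enumerate}
\item each loop of $\bdy(H/\sigma)$ in $\Omega$ bounds a disk component of $H/\sigma$, and
\item each arc of $\bdy(H/\sigma) \cap \Omega$ connects distinct edges.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, let $D \subset \Omega$ be an innermost disk bounded by an offending loop. If only (2) fails, let $D$ be an outermost disk cut off by an offending arc. In both cases, every loop of $\bdy(H/\sigma)$ inside $D$ bounds a disk component. Push $D$ into $\Delta$ past these components. The bands that rebuild $H$ from $H/\sigma$ can be kept close to $\bdy\Delta$, so we obtain a compressing or edge-compressing disk $D'$ for $H$ that represents a vertex of $L_\sigma$. The disks of any simplex of $L_\sigma$ miss $\Omega$ and miss the disk components in question, so $D'$ can be taken disjoint from them. Thus $L_\sigma$ is a cone.
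\end{proof}

In particular, when $\Omega=\bdy\Delta$ the complex $L_\sigma$ is empty if $\sigma$ fills, and is contractible otherwise.

\section{Surfaces with normal boundary}

Taking $\Omega$ to be a face in Lemma \ref{l:cone} shows that a topologically minimal surface has {\it normal} boundary: $\bdy H$ meets each face in arcs that connect distinct edges.

Fix a non-empty normal system $\Gamma$, with parameters $t,a,b,c$ as in the introduction. It has $m=\gcd(a,b)$ loops that are not triangles. These facts are standard; see \cite{BaIII} or \cite{FK}. Label the vertices of $\Delta$ so that the $m$ loops meet $v_1v_3$ and $v_2v_4$ in $a$ points, meet $v_1v_4$ and $v_2v_3$ in $b$ points, and meet $l=v_1v_2$ and $l'=v_3v_4$ in $c$ points.

\begin{dfn}
A {\it letter} is a vertical arc spanning a gap. A {\it configuration} is a finite set of disjoint letters, up to isotopy through such sets. On each edge it is a word in the gaps, where letters in distinct non-adjacent gaps commute. A {\it repetition} is a pair of letters in one gap that can be made consecutive. A configuration is {\it reduced} if it has no repetition.
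\end{dfn}

Let $o(\sigma)$ be the number of loops obtained by surgering $\Gamma$ along a configuration $\sigma$. Take the trace of this surgery in a collar of $\bdy\Delta$, and cap off the resulting loops with disjoint disks. This gives a surface $S(\sigma)$ bounded by $\Gamma$, with Euler characteristic
\[\chi(\sigma)=o(\sigma)-|\sigma|.\]
We apply the words {\it connected} and {\it genus} to $\sigma$ by way of $S(\sigma)$. They can be read from the ribbon graph whose vertices are the loops of $\Gamma$ and whose edges are the letters. For instance, if each loop has letters on only one side, then the ribbon graph embeds in $\bdy\Delta$ and the genus is zero.

Deleting a letter changes $o(\sigma)$ by one. If $o(\sigma)$ drops, then $S(\sigma)$ is unchanged up to isotopy. If it rises, then $\chi(\sigma)$ rises by two.

Each letter of $\sigma$ lies on an evident edge-compressing disk for $S(\sigma)$, and these disks are pairwise non-isotopic exactly when $\sigma$ is reduced. Conversely, a filling simplex for $H$ meets $\bdy\Delta$ in a reduced configuration $\sigma$. An isotopy fixing $\bdy\Delta$ then carries $H$ and the simplex to $S(\sigma)$ and its evident disks.

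Any two normal loops meet a common edge. Hence there is a configuration $\tau$ whose letters join the loops of $\Gamma$ into a tree. The surface $S(\tau)$ is obtained from disjoint disks bounded by $\Gamma$ by adding a tube along each letter.

\begin{dfn}
\label{d:unknotted}
A surface is {\it unknotted} if it is isotopic, rel boundary, to the connected sum of such an $S(\tau)$ with a standard closed surface in a small ball.
\end{dfn}

\begin{lem}
\label{l:unknotted}
An unknotted surface is determined by its boundary and its genus. Every connected $S(\sigma)$ is unknotted.
\end{lem}

\begin{proof}
A tree has $o(\tau)=1$, so adding one letter to it raises $o$ and does not change the surface. Any two trees are related by a sequence of steps that add one letter and delete another. Hence $S(\tau)$ does not depend on $\tau$.

If $\sigma$ is connected, choose a tree $\tau \subset \sigma$. Then $S(\sigma)/\tau$ has one boundary loop, and the remaining disks cut both of its sides into balls. Both sides are therefore handlebodies. Heegaard splittings of $S^3$ are standard \cite{Wa}, so $S(\sigma)/\tau$ is the sum of a disk and a standard closed surface. Reattaching the bands in a collar of $\bdy\Delta$ finishes the proof.
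\end{proof}

Suppose now that $a \ge 1$. Number the strands of $R_l$ that do not belong to triangles $1,\dots,c$, starting from $v_1$. Let gap $i$ lie between strands $i$ and $i+1$, and put the face $v_1v_2v_3$ on the left of $R_l$.

\begin{dfn}
The {\it grid} $\gamma$ is the configuration on $l$ with one letter $(x,y)$ in gap $a-x+y$ for each $1 \le x \le a$ and $1 \le y \le b$. The letters are arranged from left to right in order of $x+y$.
\end{dfn}

Write $j^-$ and $j^+$ for the left and right ends of strand $j$. Surgery along $\gamma$ replaces the $c$ strands with $c$ arcs. The $k$th arc zigzags between the letters with $x+y=k$ and those with $x+y=k+1$. One of its ends is $(a+1-k)^-$ if $k \le a$, and $(k-a)^+$ otherwise. The other is $(a+k)^-$ if $k \le b$, and $(b+c+1-k)^+$ otherwise. The same two points are joined outside $R_l$ by the $k$th non-triangle arc to cross $l'$, counted from $v_3$. Hence
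\begin{equation}
\label{e:grid}
|\gamma|=ab, \qquad o(\gamma)=c+t.
\end{equation}
The grid connects the $m$ non-triangle loops. Since $m-ab+c=2-2g_0$, this component of its ribbon graph has genus $g_0$.

\begin{lem}
\label{l:grid}
If $H$ is topologically minimal with index $n$, then it has a filling simplex $\Sigma$ with $|\Sigma| \le n$. If $a \ge 1$, then $\Sigma$ can be chosen so that its configuration contains the grid.
\end{lem}

\begin{proof}
Apply Lemma \ref{l:link} to the edge-compressing disks on the three edges at $v_2$. We get a simplex $\sigma$ with $|\sigma|+\ind L_\sigma \le n$. Apply it again to $L_\sigma$ and all of its edge-compressing disks. This extends $\sigma$ to a simplex $\Sigma$ with $|\Sigma| \le n$, such that the compressing disks in the link of $\Sigma$ span a non-contractible complex. By Lemma \ref{l:cone}, $\Sigma$ fills.

Assume $a \ge 1$. Let $\Omega$ be the union of the faces at $v_2$, and let $f$ be the face $v_1v_3v_4$. By Lemma \ref{l:cone}, the arcs of $\bdy(H/\sigma) \cap \Omega$ connect distinct edges of $f$. So they pair up their endpoints just as the arcs in $f$ do, and each arc in $f$ lies on its own loop of $\bdy(H/\sigma)$.

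Choose $p \in v_1v_3$ and $q \in v_1v_4$ just beyond the last non-triangle point of $\Gamma$, as seen from $v_1$. Each of the $c$ non-triangle arcs in $f$ separates $p$ from $q$ in $f$. Hence each of the $c$ loops containing these arcs separates $p$ from $q$ in $\bdy\Delta$. Let $\eta(z)$ be the number of these loops that separate $z$ from $p$, so that $\eta(q)=c$.

Sweep a vertical line across $R_l$ from left to right, meeting the letters of $\sigma$ one at a time, and let $\eta_i$ be the value of $\eta$ in gap $i$. Between letters we have $|\eta_i-\eta_{i+1}| \le 1$, and $\eta_i$ changes only at a letter in gap $i$. In the face $v_1v_2v_3$, the point $p$ lies in the same complementary region as the left end of gap $a$. In the face $v_1v_2v_4$, the point $q$ lies in the same region as the right end of gap $b$. Therefore
\[\eta_i \le |i-a| \ \text{ at the start}, \qquad \eta_i \ge c-|i-b| \ \text{ at the end}.\]

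Let $1 \le x \le a$, $1 \le y \le b$ and $i=a-x+y$. Then $|i-a|<x+y \le c-|i-b|$. So there is a first letter $\epsilon(x,y)$ in gap $i$ after which $\eta_i \ge x+y$. Just after this letter, the neighboring gaps have $\eta \ge x+y-1$. Thus $\epsilon(x-1,y)$ and $\epsilon(x,y-1)$, when defined, come before $\epsilon(x,y)$. Any two pairs $(x,y)$ that lie in equal or adjacent gaps are comparable in the product order. It follows that the letters $\epsilon(x,y)$ are distinct and form the grid.
\end{proof}

\begin{lem}
\label{l:lower}
Let $H$ be topologically minimal with index $n$. If $a \ge 1$ and $t=0$, then $H$ is connected. If $H$ is connected with genus $g$, then it is unknotted and $n \ge 1-\chi(H)$. If in addition $a \ge 1$, then $g \ge g_0$ and $n \ge ab+t+g-g_0$.
\end{lem}

\begin{proof}
Take $\Sigma$ from Lemma \ref{l:grid}, so that $H=S(\Sigma)$. The first claim holds because the grid connects the non-triangle loops. If $H$ is connected, then it is unknotted by Lemma \ref{l:unknotted}, and
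\[n \ge |\Sigma|=o(\Sigma)-\chi(H) \ge 1-\chi(H).\]
If $a \ge 1$, then $H$ contains the ribbon graph of the grid, so $g \ge g_0$. Adding a letter never decreases $|\sigma|+o(\sigma)$, so \eqref{e:grid} gives
\[|\Sigma|+o(\Sigma) \ge ab+c+t.\]
Add to this the equation $|\Sigma|-o(\Sigma)=2g-2+m+t$, and substitute $c+m-2=ab-2g_0$. The result is $|\Sigma| \ge ab+t+g-g_0$.
\end{proof}

\section{The complex of configurations}

We now turn to showing that surfaces are topologically minimal. Chain complexes are over $\FF$, and $\HH_k$ denotes homology.

Consider the complex spanned by all configurations for $\Gamma$, graded by the number of letters, in which $d\sigma$ is the sum of the ways to delete one letter. The two deletions at a repetition cancel, so the non-reduced configurations span a subcomplex. Let $C$ be the quotient, whose basis is the set of reduced configurations.

Filter $C$ by $\chi$. The differential of the associated graded complex deletes only those letters whose deletion preserves $\chi$, and so it preserves $S(\sigma)$. The graded complex is thus a direct sum of complexes $M(H)$, one for each isotopy class of surface. When $H$ is unknotted of genus $g$ we write $M_g(\Gamma)$ for $M(H)$. By Lemma \ref{l:unknotted}, it is spanned by all connected reduced configurations of genus $g$.

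\begin{lem}
\label{l:detect}
If $\HH_k(M(H)) \ne 0$, then $H$ is topologically minimal with index at most $k$.
\end{lem}

\begin{proof}
Let $D$ be the quotient of the augmented chain complex of $K(H)$ spanned by the filling simplices, graded by the number of vertices. Filter the kernel by the number of edge-compressing vertices. The graded pieces are sums of shifted augmented chain complexes of the $L_\sigma$, where $\Omega=\bdy\Delta$ and $\sigma$ does not fill. These are acyclic by Lemma \ref{l:cone}. Hence $\HH_j(D)=\widetilde \HH_{j-1}(K(H))$.

Let $G$ be the group of mapping classes of $H$, rel boundary, that are induced by homeomorphisms of $(\Delta,H)$ fixing $\bdy\Delta$ pointwise. It acts on the filling simplices, and two of them lie in one orbit exactly when they have the same configuration. An element that preserves a filling simplex fixes each of its arcs, since it preserves the order of their endpoints. These arcs cut $H$ into disks, so the element is trivial. Thus $D$ is a complex of free $\FF G$-modules, and $M(H)=D \otimes_{\FF G} \FF$.

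If $D$ were exact in degrees at most $k$, it would have an equivariant contraction in those degrees, and $M(H)$ would be exact there too. So $\widetilde \HH_{j-1}(K(H)) \ne 0$ for some $j \le k$, and $\ind K(H) \le j$ by the Hurewicz theorem.
\end{proof}

\begin{lem}
\label{l:peel}
Let $T \ne \Gamma$ be a loop of $\Gamma$ of length 3 or 4 that bounds a disk in $\bdy\Delta$ containing no other loop. If $\HH_k(M_g(\Gamma-T)) \ne 0$, then $\HH_{k+1}(M_g(\Gamma)) \ne 0$.
\end{lem}

\begin{proof}
The gaps of $\Gamma$ are the gaps of $\Gamma-T$, together with at least one gap joining $T$ to another loop. If exactly one letter of a configuration meets $T$, then removing $T$ and that letter affects neither connectedness nor genus.

Let $\iota$ insert a letter at the left end of a fixed gap that meets $T$. Let $\pi$ delete the letter meeting $T$ when there is exactly one, and be zero otherwise. Both maps preserve the span of the non-reduced configurations, so they induce maps between $M_g(\Gamma-T)$ and $M_g(\Gamma)$, with $\pi\iota=1$.

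The differential never deletes the only letter meeting $T$, since that would disconnect the surface. If exactly two letters meet $T$, then deleting one or the other contributes equal terms to $\pi d$, and these cancel. So $\iota$ and $\pi$ are chain maps, and the lemma follows.
\end{proof}

\begin{lem}
\label{l:short}
Let $\chi=2-2g-m-t$. Then $\HH_{1-\chi}(M_g(\Gamma)) \ne 0$ in each of the following cases:
\begin{enumerate}
\item $a=0$ and $g=0$,
\item $a=0$ and some edge meets $\Gamma$ at least three times,
\item $a=b=1$, $t \ge 1$ and $g \ge 1$.
\end{enumerate}
\end{lem}

\begin{proof}
The lowest possible degree in $M_g(\Gamma)$ is $1-\chi$, and it is spanned by the configurations with $o=1$. It suffices to find a non-zero cocycle in this degree. We use Lemma \ref{l:peel} to discard innermost loops one at a time. Case (1) then reduces to a single loop, where the empty configuration spans the complex.

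Case (2) reduces to three loops that cross some edge consecutively. They cut out two annuli, and each letter spans one of them. Reading around the middle loop gives a cyclic word in two symbols, both of which occur in a connected configuration. An alternating cyclic word has $o=1$, and has genus $g$ when its length is $2g+2$. Each cyclically adjacent pair of equal symbols adds one loop without changing the genus. So a configuration with $o=2$ has exactly one such pair, and its boundary consists of the two deletions at that pair. The cochain equal to 1 on every configuration with $o=1$ is therefore a cocycle. It is non-zero because alternating words of all lengths occur on the chosen edge.

Case (3) reduces to $t=1$, and by symmetry we may take the triangle at $v_1$. The edge $l'$ has a single gap, which holds at most one letter of a reduced configuration. Surgery along such a letter turns $\Gamma$ into a system $\Gamma'$ of two triangles at $v_1$ and one at $v_2$, whose gaps are the other gaps of $\Gamma$.

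A configuration of positive genus has letters on both sides of the octagon. Hence it has a letter in the gap of $l$ that joins the octagon to itself, and it stays connected after this surgery. So the quotient of $M_g(\Gamma)$ by the configurations with no letter on $l'$ is $M_{g-1}(\Gamma')$, shifted up by one degree. The cocycle from case (2) pulls back to a non-zero cocycle.
\end{proof}

\section{Long boundary loops}

In this section $a \ge 1$ and $t=0$. Put $\chi_0=c-ab=2-2g_0-m$. Every $\chi(\sigma)$ has the parity of $\chi_0$. For $h \in \mathbb Z$, let $F_h \subset C$ be spanned by the configurations with $\chi(\sigma) \ge \chi_0-2h$, and let $M^h=F_h/F_{h-1}$.

Surgery along a letter inserts two parallel copies of it. A resulting loop that stays in one rectangle uses an even number of these copies, and uses only two exactly at a repetition. So a reduced $\sigma$ produces at most $|\sigma|/2$ such loops. The number of other loops is bounded in terms of $\Gamma$. Hence each $F_h$ is finite dimensional, and $F_h=0$ for $h \ll 0$.

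\begin{lem}
\label{l:top}
If $k>ab+2h$, then $\HH_k(M^h)=0$ and $\HH_k(F_h)=0$.
\end{lem}

\begin{proof}
The claim for $F_h$ follows by induction from the claim for $M^h$, which we prove in three steps.

\smallskip
{\it Step 1.} Let $N \subset M^h$ be spanned by the configurations that lie on $l \cup l'$. Filter $M^h/N$ by the number of letters on the other four edges. The graded complex splits into summands, in each of which the configuration $\rho \ne \emptyset$ on those edges is fixed.

Choose a letter of $\rho$ that is first in its rectangle, as seen from an adjacent face. Since $t=0$, the two strands at its ends cross that face in parallel to a gap of $l$ or $l'$. Let $\kappa$ insert a letter in that gap, at the end next to the face. This adds one loop, so it preserves $\chi$, and $d\kappa+\kappa d=1$ on the summand. Hence $N$ and $M^h$ have the same homology.

\smallskip
{\it Step 2.} Choose a word $Q$ in the gaps of $l$ and $l'$ that contains every basis element of $N$ as a subword. Let $N_Q$ be spanned by the sets $U$ of positions of $Q$ with $\chi(U)=\chi_0-2h$, the differential again being deletion. Collapsing repetitions turns $U$ into a reduced configuration $\overline U$ with the same $\chi$. There is a chain map $N_Q \to N$ that sends $U$ to its configuration if this is reduced, and to zero if not. We claim that it is an isomorphism on homology.

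Filter both sides by $|\overline U|$. It is enough to show the following for each reduced $u$ occurring in $Q$: the complex $\Phi(Q,u)$ spanned by the $U$ with $\overline U=u$ has one-dimensional homology, generated by a set that spells $u$. We use the recursion for subword complexes from \cite{KM}, inducting on the length of $Q=iQ'$.

If $u$ cannot be written beginning with $i$, then $\Phi(Q,u)=\Phi(Q',u)$. Otherwise write $u=iu'$. The sets that contain the first position, and whose remainder collapses to $u'$, span a subcomplex isomorphic to $\Phi(Q',u')$ shifted by one. The quotient is the cone of the identity map of $\Phi(Q',u)$, which is acyclic. This proves the claim.

\smallskip
{\it Step 3.} We use a left-to-right selection in the manner of Deodhar \cite{De}. Call a position $p$ of $Q$ {\it closing} for $U$ if, after surgery along the earlier letters of $U$, the two strands at $p$ are joined by an arc in the rectangle to the left of $p$. This depends only on the part of $U$ before $p$. When it holds, the sets $U-\{p\}$ and $U \cup \{p\}$ have the same $\chi$, since the letter at $p$ just adds a loop.

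Sort the sets $U$ by whether they contain the first position, then the second, and so on, stopping on reaching a closing position. This filters $N_Q$. Each quotient is either the cone of an identity map, or is spanned by a single $U$ with no closing position.

For such a $U$, no loop of the surgered system lies inside a rectangle, because the right-most letter on such a loop would be closing. Outside $R_l \cup R_{l'}$, the system $\Gamma$ consists of $2c$ arcs running from one rectangle to the other, and every loop uses at least two of them. So $o(U) \le c$, and $|U| \le c-\chi_0+2h=ab+2h$.
\end{proof}

Put $\lambda(\theta)=4\cos^2 \pi\theta$, and define
\[P_k(x)=\prod_{0<j<k/2}\bigl(1-\lambda(j/k)\,x\bigr), \qquad B(x)=\frac{P_1 \cdots P_c}{(P_1\cdots P_a)(P_1 \cdots P_b)}.\]
We write $e(\cdot)$ for the Euler characteristic of a chain complex.

\begin{lem}
\label{l:euler}
$\sum_h e(M^h)\,x^h=(-1)^{ab}\,P_{c+1}(x)/B(x)$.
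\end{lem}

\begin{proof}
Work in the Temperley--Lieb algebra over $\mathbb Q((\delta^{-1}))$, with generators $E_i$ and loop value $\delta$. For a fixed edge, put
\[J=\sum_u (-\delta)^{-|u|}E_u,\]
where $u$ runs over the reduced configurations on that edge and $E_u$ is the corresponding product of generators. The sum converges because $E_u$ contains at most $|u|/2$ loops.

The reduced words that begin with $i$ are exactly the words $iu$, where $u$ is reduced and cannot be written beginning with $i$. Since $E_i(E_u-\delta^{-1}E_iE_u)=0$, we have $E_iJ=0$, and likewise $JE_i=0$. The identity has coefficient 1 in $J$. These properties characterize the Jones--Wenzl projector.

Inserting $J$ into all six rectangles shows that $\sum (-1)^{|\sigma|}\delta^{\chi(\sigma)}$, summed over all reduced $\sigma$, is the value of the tetrahedral network dual to $\TT^1$, with labels $w_e=|\Gamma \cap e|$. Let $\delta=-A^2-A^{-2}$ and $[k]=(A^{2k}-A^{-2k})/(A^2-A^{-2})$. By \cite{KL, MV} this value is
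\[\frac{\prod_{i,j}[\beta_j-\alpha_i]!}{\prod_e [w_e]!} \sum_{\max \alpha_i \le s \le \min \beta_j} \frac{(-1)^s[s+1]!}{\prod_i[s-\alpha_i]!\,\prod_j[\beta_j-s]!},\]
where the $\alpha_i$ are the half-sums of the labels at the four vertices of the network, and the $\beta_j$ are the half-sums along its three 4-cycles.

Here every $\alpha_i$ equals $c$, and the $\beta_j$ are $c$, $a+c$ and $b+c$. Only $s=c$ occurs, and the value is $(-1)^c[c+1]\,[a]!\,[b]!/[c]!$. Substituting $[k]=(-\delta)^{k-1}P_k(\delta^{-2})$ turns this into $(-1)^{ab}\delta^{\chi_0}P_{c+1}(\delta^{-2})/B(\delta^{-2})$.
\end{proof}

The number $e(M^h)$ can vanish; it does when $a=b=2$ and $h=1$. We therefore work with $F_h$ as well. Define $f_h$ by
\[\sum_{h \ge 0} f_hx^h=\frac{P_{c+1}(x)}{(1-x)B(x)},\]
so that $f_0=1$ and $e(F_h)=(-1)^{ab}f_h$.

\begin{lem}
\label{l:sign}
If $c \ge 3$, $h \ge 1$ and $f_{h-1}=0$, then $f_h<0$.
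\end{lem}

\begin{proof}
Let $\theta \in (0,\frac12)$ be rational with denominator $r$. Then $1-\lambda(\theta)x$ divides $P_k$ once if $r$ divides $k$, and otherwise not at all. Its multiplicity in $B$ is $\lfloor c/r \rfloor-\lfloor a/r \rfloor-\lfloor b/r \rfloor$. So $B$ is a product of such factors, and the factor for $\theta$ occurs exactly when the residues of $a$ and $b$ modulo $r$ sum to at least $r$. Call such a $\theta$ {\it good}.

We claim that for each integer $0<j<c/2$ there is a good $\theta_j$ with
\[\frac{j}{c+1}<\theta_j<\frac{j+1}{c+1}.\]
If the denominator of $j/c$ does not divide $a$, take $\theta_j=j/c$. Otherwise that denominator divides $m$, so $j=uc/m$ with $0<u<m$. In this case $2j \ne c-1$, since that would make the denominator equal to $c$. Hence $2j<c-1$, and $\theta_j=j/(c-1)$ lies in the required interval and is less than $\frac12$. Its denominator is
\[r=\frac{c-1}{\gcd(u,c-1)} \ge \frac{c-1}{m-1}>\frac cm.\]
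As $r$ is prime to $m$ and exceeds both $a/m$ and $b/m$, it divides neither $a$ nor $b$. Since $a+b \equiv 1$ modulo $r$, the two residues sum to $r+1$. This proves the claim.

If $c$ is even, also put $\theta_{c/2}=\frac12$. For $1 \le j \le c/2$ let $\lambda_j=\lambda(j/(c+1))$ and $\mu_j=\lambda(\theta_j)$. Then $\lambda_1>\mu_1>\lambda_2>\mu_2>\dots \ge 0$, and $\mu_1>0$ because $c \ge 3$. By this interlacing, the partial fraction expansion has the form
\[\prod_j \frac{1-\lambda_jx}{1-\mu_jx}=1-\sum_j \frac{\rho_j x}{1-\mu_jx}=1-\sum_{k \ge 1}\nu_kx^k,\]
with all $\rho_j>0$, and so all $\nu_k>0$.

The series $\sum f_hx^h$ is the product of this one with a series $\sum z_hx^h$, which is itself a non-empty product of factors $1/(1-\mu x)$ with $\mu>0$. Convolution preserves log-concavity, so the sequence $z_h$ is positive and log-concave. Thus $z_{h-k}/z_h$ is non-decreasing in $h$, and
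\[\frac{f_h}{z_h}=1-\sum_{k=1}^h \nu_k \frac{z_{h-k}}{z_h}\]
is strictly decreasing in $h$.
\end{proof}

\begin{lem}
\label{l:long}
Let $h \ge 0$, and assume $h \le 1$ if $c=2$. Then $\HH_k(M_{g_0+h}(\Gamma)) \ne 0$ for some $k \le ab+\max\{0,2h-1\}$.
\end{lem}

\begin{proof}
Let $\kappa$ insert a letter at the left end of a fixed gap. Then $d\kappa+\kappa d=1$ on $C$, and $\kappa(F_{h-1}) \subset F_h$. So the inclusion $F_{h-1} \to F_h$ is zero on homology, and we have exact sequences
\[0 \to \HH_k(F_h) \to \HH_k(M^h) \to \HH_{k-1}(F_{h-1}) \to 0.\]

We combine these with Lemma \ref{l:top}. Since $f_0=1$, the complex $F_0$ has homology in some degree at most $ab$. Now let $h \ge 1$. If $f_{h-1} \ne 0$, then $F_{h-1}$ has homology in some degree at most $ab+2h-2$. If $f_{h-1}=0$, then $h \ge 2$ and so $c \ge 3$. Lemma \ref{l:sign} gives $f_h<0$, so $F_h$ has homology in a degree whose parity is opposite to that of $ab$. This degree is at most $ab+2h-1$.

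In every case $\HH_k(M^h) \ne 0$ for some $k$ in the stated range. Hence $\HH_k(M(H)) \ne 0$ for some $H$ with $\chi(H)=\chi_0-2h$. By Lemmas \ref{l:detect} and \ref{l:lower}, this $H$ is connected and unknotted, and its genus is $g_0+h$.
\end{proof}

\section{Proof of Theorems \ref{t:main} and \ref{t:index}}

Suppose first that $H$ is connected and topologically minimal. Then $\Gamma=\bdy H$ is normal. By Lemma \ref{l:lower}, $H$ is unknotted, $g \ge g_0$, and the lower bounds of Theorem \ref{t:index} hold. Also, $H=S(\sigma)$ for some reduced $\sigma$.

Assume that no edge meets $\Gamma$ three times. If $a \ge 1$, then $\Gamma$ is a single octagon. It has two gaps, so $|\sigma| \le 2$ and $g \le 1$. If $a=0$, then no loop of $\Gamma$ separates two others, since an edge joining vertices beyond those two would meet all three. Each letter joins distinct loops, so every loop has letters on only one side, and $g=0$. This proves that the conditions of Theorem \ref{t:main} are necessary.

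Conversely, suppose that $H$ satisfies these conditions. By Lemma \ref{l:detect}, it is enough to find homology of $M_g(\Gamma)$ in a degree no greater than the claimed upper bound for the index.

If $a=0$, this is given by parts (1) and (2) of Lemma \ref{l:short}. If $c \ge 3$, or if $a=b=1$ and $g \le 1$, apply Lemma \ref{l:long} to the non-triangle loops, and then restore the $t$ triangles one at a time by Lemma \ref{l:peel}. In the remaining case $a=b=1$, $g \ge 2$ and $t \ge 1$. Here part (3) of Lemma \ref{l:short} gives homology in degree $1-\chi(H)=2g+t$, which equals $ab+t+2h-1$.

Finally, when $a \ge 1$ we have
\[1-\chi(H)=(ab+t+2h-1)-(c-2).\]
So the bounds of Theorem \ref{t:index} agree when $h \le 1$ or $c=2$, and otherwise differ by $\min\{h-1,c-2\}$. \qed

\begin{rmk}
The upper bound is not always attained. If $f_{h-1}<0$, then $F_{h-1}$ has homology in a degree at most $ab+2h-3$, and the proof of Lemma \ref{l:long} lowers the bound by one. For the 12-gon, where $(a,b)=(1,2)$, we have $f_h=1-h$. Hence an unknotted surface of genus $g \ge 3$ bounded by a 12-gon and any number of triangles has index exactly $1-\chi(H)$.
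\end{rmk}

\end{document}
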